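\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\QQ}{\mathfrak{Q}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gal}{\mathrm{Gal}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[The first invariant factor for abelian varieties]{The mean value of the first invariant factor for reductions of CM abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

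\begin{abstract}
Let $A$ be an abelian variety over a number field, and let $d_\pp$ be the first invariant factor of $A(\F_\pp)$. For CM elliptic curves over $\Q$, Freiberg and Pollack showed that $\sum_{p\le x}d_p\asymp x$, and no asymptotic formula is known. We prove an unconditional asymptotic formula for $\sum_{\Nm(\pp)\le x}d_\pp$ for every CM abelian variety that is not geometrically isogenous to a power of an elliptic curve. These are exactly the CM abelian varieties for which $d_\pp$ has a finite mean value, and that mean can exceed the value predicted by the Chebotarev density theorem. The main tool is a larger sieve for Frobenius elements, which counts split primes in division fields beyond the range of the Generalized Riemann Hypothesis (GRH). Under GRH, we also determine the mean over primes of degree one for every abelian variety whose Mumford--Tate group has a center of dimension at least $3$.
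\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be an abelian variety of dimension $g$ over a number field $L$. At a prime $\pp$ of good reduction,
\[ A(\F_\pp)\cong \Z/d_1\Z\oplus\dots\oplus\Z/d_{2g}\Z,\qquad d_1\mid d_2\mid\dots\mid d_{2g}. \]
We write $d_\pp$ for $d_1$, and put $d_\pp=0$ at the bad primes. For good $\pp$, an integer $d$ divides $d_\pp$ exactly when $\pp\nmid d$ and $\pp$ splits completely in $L(A[d])$. Since $m=\sum_{d\mid m}\phi(d)$, the Chebotarev density theorem suggests that $d_\pp$ should have mean value
\[ c_A:=\sum_{d\ge1}\frac{\phi(d)}{n_d},\qquad\text{where } n_d:=[L(A[d]):L], \]
whenever this series converges. The weight $\phi(d)$ makes this hard to prove, because a very thin set of primes with large $d_\pp$ could dominate the sum.

Kowalski \cite{Kow06} raised this problem for elliptic curves. He conjectured that $\sum_{p\le x}d_p$ is asymptotic to a multiple of $x$ for CM curves over $\Q$, and to a multiple of $\Li(x)$ for the others. In the CM case his bounds were improved by Felix and Murty \cite{FM13} and by Kim \cite{Kim14}. Freiberg and Pollack \cite{FP15} then found the order of magnitude, $\sum_{p\le x}d_p\asymp x$.

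In higher dimensions, Akbary and Ghioca \cite{AG12} studied the number of divisors of $d_\pp$, while Virdol \cite{Vir12} and Kim \cite{Kim16} studied how often $d_\pp=1$ for CM abelian varieties. These questions give large $d$ far less weight than ours. Even so, the asymptotic formulas obtained there assume GRH or restrict the range of $d$ once $g\ge2$.

In this paper we solve Kowalski's problem for all CM abelian varieties other than powers of elliptic curves. The complex multiplication need not be defined over $L$, and $A$ need not be simple.

\begin{thm}\label{thm:main}
Let $A/L$ be an abelian variety with complex multiplication over $\overline L$. If $A$ is not isogenous over $\overline L$ to a power of an elliptic curve, then $c_A<\infty$, and for each fixed $B$,
\[ \sum_{\Nm(\pp)\le x}d_\pp=(c_A+s_A)\,\Li(x)+O\left(\frac{x}{(\log x)^B}\right). \]
Here $s_A$ is a nonnegative rational number, which vanishes when $L=\Q$. If $A$ is isogenous over $\overline L$ to a power of an elliptic curve, then $\Li(x)^{-1}\sum_{\Nm(\pp)\le x}d_\pp\to\infty$.
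\end{thm}

For example, let $E_1,E_2$ be elliptic curves over $\Q$ with different CM fields. Each of $d_p(E_1)$ and $d_p(E_2)$ has average order $\log x$ by \cite{FP15}, but their greatest common divisor has a finite mean value.

The Chebotarev heuristic misses the term $s_A$. It comes from the primes of norm $p^2$ whose Frobenius endomorphism is $\pm p$. We will see that $s_A=1/2$ for the Jacobian of $y^2=x^5+1$ over $\Q(\zeta_5)$.

Theorem \ref{thm:main} rests on an inequality of Brun--Titchmarsh type with no restriction on the modulus. Let $\pi_A(x;d)$ be the number of primes $\pp$ of degree one and good reduction with $\Nm(\pp)\le x$ and $d\mid d_\pp$.

\begin{thm}\label{thm:BT}
Let $A$ be as in the first part of Theorem \ref{thm:main}. For all $x\ge2$ and all positive integers $d$,
\[ \pi_A(x;d)\ll \frac{x}{d^{5/2}}. \]
\end{thm}

What matters for the mean value is that the exponent exceeds $2$. The usual sieve in ray classes needs $d$ to be smaller than a power of $x$ that shrinks as the reflex field grows. GRH gives $\pi_A(x;d)$ with an error of about $x^{1/2}$, so Theorem \ref{thm:BT} is stronger than the GRH bound once $d>x^{1/5}$. It also yields asymptotic formulas for the moments of $d_\pp$ of every order less than $3/2$, over primes of degree one; see \eqref{eq:moments}.

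Under GRH we can go beyond the CM case. Let $r(A)$ be the dimension of the center of the Mumford--Tate group of $A$. An elementary description is given in \S\ref{sec:GRH}.

\begin{thm}\label{thm:GRH}
Let $A/L$ be any abelian variety with $r(A)\ge3$. Assume GRH for the Dedekind zeta functions of the fields $L(A[d])$. Then $c_A<\infty$, and for some $\eta>0$,
\[ \sum_{\substack{\Nm(\pp)\le x\\ \deg(\pp)=1}}d_\pp=c_A\,\Li(x)+O(x^{1-\eta}). \]
\end{thm}

This applies, for instance, to the Jacobian of $y^\ell=P(x)$, where $\ell\ge5$ is prime and $P$ is separable of degree at least $3$ and prime to $\ell$ (compare \cite{XZ10}). A proof of GRH for all Dedekind zeta functions has very recently been proposed \cite{ERH26}; see also \cite{Liu26}. We keep it as a hypothesis, and Theorems \ref{thm:main} and \ref{thm:BT} do not use it. We do not settle Kowalski's conjectures for elliptic curves themselves. The closing remark explains where the method stops.

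The idea behind Theorem \ref{thm:BT} is as follows. The CM type embeds the Frobenius elements in a complex vector space, and each one vanishes modulo a prime above its own residue characteristic. A set of lattice points that is nearly stable under translation by a Frobenius element therefore occupies unusually few residue classes modulo that prime. An interpolation determinant limits the number of primes for which this can happen. This combines the principle of Gallagher's larger sieve \cite{Gal71} and of the determinant method \cite{BP89,HB02,HV09} with a zero estimate from transcendence theory. We set up the sieve in \S\ref{sec:prelim}, and prove Theorems \ref{thm:BT}, \ref{thm:main} and \ref{thm:GRH} in \S\S\ref{sec:upper}, \ref{sec:main} and \ref{sec:GRH}.

\subsection*{Notation}
Number fields of definition are subfields of $\C$. The letters $p$ and $\ell$ denote rational primes, and $\deg(\pp)$ is the residue degree of $\pp$ over $\Q$. Implied constants may depend on $A$ and $L$, and on fixed parameters such as $B$ and $\varepsilon$. The constant in Theorem \ref{thm:main} is ineffective.

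For a finite subset $\Sigma$ of a vector space, $\Sigma[j]$ is the set of sums of $j$ elements of $\Sigma$, with $\Sigma[0]=\{0\}$. We write $\Sigma/W$ for the image of $\Sigma$ modulo a subspace $W$.

\section{Technical preliminaries}\label{sec:prelim}

\subsection{Background on complex multiplication}\label{sec:CM}
For now $A$ is arbitrary. Let $F/L$ be the smallest extension over which all endomorphisms of $A$ are defined. It is Galois, and $F\subset L(A[d])$ for all $d\ge3$ by Silverberg \cite{Sil92}. So a prime with $d_\pp\ge3$ splits completely in $F$, and it has the same reduction as each prime $\PP$ of $F$ above it.

Let $K$ be the center of $\End(A_F)\otimes\Q$, a product of number fields, and let $\Oo_K$ be its maximal order. The letter $\iota$ denotes a $\Q$-algebra homomorphism $K\to\C$. Fix a finite Galois extension $M/\Q$ containing $L(A[3])$ and every $\iota(K)$. Fix also a positive integer $f$ with $f\Oo_K\subset\End(A_F)$, divisible by $6$, by the primes ramified in $M$, and by the primes below those of bad reduction.

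If $d\mid d_\pp$ and $\pi$ is the Frobenius endomorphism at $\pp$, then $\pi-1$ kills the kernel of the separable isogeny $d$. Hence
\begin{equation}\label{eq:div} (\pi-1)/d\quad\text{is an endomorphism of the reduction,} \end{equation}
and in particular it is integral over $\Z$. The Weil bound gives $d_\pp\le\Nm(\pp)^{1/2}+1$.

Now suppose that $A$ has CM. Then $K$ is a product of CM fields, one for each simple isogeny factor of $A_F$. Write $[K:\Q]=2h$. The homomorphisms $\iota$ occurring in the tangent space of $A_\C$ form a CM type $\Phi$. We also write $\Phi$ for the map $\alpha\mapsto(\iota(\alpha))_{\iota\in\Phi}$, which identifies $K\otimes\R$ with $\C^h$, and we put $|\alpha|=\max_\iota|\iota(\alpha)|$.

We use the main theorem of complex multiplication in the following form (see \cite[\S7]{ST68} and \cite{Mil20}, applied to each simple factor). After enlarging $f$, there is a homomorphism $\psi$ from the fractional ideals of $F$ prime to $f$ into $K^\times$ with these properties.
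\begin{enumerate}
\item[(a)] For a prime $\PP\nmid f$, the element $\pi=\psi(\PP)$ lies in $\Oo_K$, induces the Frobenius endomorphism of the reduction, and satisfies $\pi\bar\pi=\Nm(\PP)$.
\item[(b)] If $a\in F^\times$ and $a\equiv1\ \mathrm{mod}^*\,f$, then $\iota(\psi((a)))=\prod_{\tau}\tau(a)$. The product is over those $\tau\in\Gal(M/\Q)/\Gal(M/F)$ with $\tau^{-1}\iota\in\Phi$.
\item[(c)] (The Shimura--Taniyama formula.) If $\QQ$ is a prime of $M$ above $\PP\nmid f$, with Frobenius $\sigma\in\Gal(M/\Q)$, then
\[ \mathrm{ord}_\QQ\,\iota(\psi(\PP))=\#\{0\le j<\deg(\PP):\sigma^j\iota\in\Phi\}. \]
\end{enumerate}
In particular, \emph{every coordinate of $\Phi(\psi(\PP))$ lies in $\QQ$}.

\subsection{A zero estimate}
The next lemma is the vector group case of the zero estimates of Masser \cite{Mas81} and Philippon \cite{Phi86}. We recall the standard proof.

\begin{lem}\label{lem:zero}
Let $\Sigma\subset\C^n$ be finite, with $0\in\Sigma$. Suppose that a nonzero polynomial of degree at most $D$ vanishes on $\Sigma[n]$. Then $\#(\Sigma/W)\le D^{\,n-\dim W}$ for some proper linear subspace $W$ of $\C^n$.
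\end{lem}

\begin{proof}
Call the polynomial $P$, and let $X_j$ be the set of $z$ with $P(z+y)=0$ for all $y\in\Sigma[j]$. Then $X_0\supset X_1\supset\dots\supset X_n\ni0$ and $\dim X_0<n$. So $\dim X_j=\dim X_{j+1}$ for some $j<n$. Let $Z$ be an irreducible component of $X_{j+1}$ of this dimension, and put $\mathcal E=\{z:Z+z\subset X_j\}$. This set contains $\Sigma$ and is cut out by polynomials of degree at most $D$.

For $z\in\mathcal E$, the translate $Z+z$ is one of the finitely many components of $X_j$. Thus $\mathcal E$ is a finite union of cosets of $W=\{z:Z+z=Z\}$. This $W$ is an algebraic subgroup of $\C^n$ of dimension at most $\dim Z$, and so is a proper linear subspace. Intersect $\mathcal E$ with a complement of $W$ and apply B\'ezout's inequality.
\end{proof}

\subsection{A larger sieve}
For a discrete subgroup $\Gamma$ of a real normed space of dimension $b$, put $\Gamma(t)=\{\gamma\in\Gamma:\|\gamma\|\le t\}$. By comparing volumes, a maximal subset of $\Gamma(kt)$ with mutual distances exceeding $t$ has at most $(2k+1)^b$ elements. So $\Gamma(kt)$ is covered by that many translates of $\Gamma(t)$. It follows that for every homomorphism $\theta$ defined on $\Gamma$,
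\begin{equation}\label{eq:doubling} \#\theta(\Gamma(kt))\le(2k+1)^b\,\#\theta(\Gamma(t)). \end{equation}

\begin{prop}\label{prop:sieve}
Let $\Gamma$ be as above, let $M$ be a number field, and let $\lambda\colon\Gamma\to\Oo_M^h$ be a homomorphism. Suppose that all conjugates of all coordinates of $\lambda(\gamma)$ have absolute value at most $H\|\gamma\|$, where $H\ge2$. Let $\mathcal P$ be a nonempty set of primes. For each $p\in\mathcal P$, suppose there is a nonzero $v_p\in\lambda(\Gamma(1))$ whose coordinates all lie in one prime $\QQ_p$ of $M$ above $p$. Then
\[ \sum_{p\in\mathcal P}\log p\ll_{b,h,M}(\log H)\max_V\big(\#(\lambda(\Gamma(1))\cap V)\big)^{1/\dim V}, \]
where $V$ runs over the subspaces of $\C^h$ spanned by nonempty sets of the $v_p$.
\end{prop}

\begin{proof}
Let $V$ be the span of all the $v_p$. We will find a proper subspace $W$ of $V$ with
\begin{equation}\label{eq:step} \sum_{p:\ v_p\notin W}\log p\ll(\log H)\big(\#(\lambda(\Gamma(1))\cap V)\big)^{1/\dim V}. \end{equation}
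The remaining $v_p$ span a smaller space, so at most $h$ applications of \eqref{eq:step} prove the proposition. Replacing $\Gamma$ by $\lambda^{-1}(V)$, we may assume that $\lambda(\Gamma)\subset V$.

\emph{Choice of $W$.} Put $C=2\cdot h!\,(2h+3)^b$ and $Y=\lambda(\Gamma(C))$. Choose a proper subspace $W$ of $V$ minimizing
\[ \rho:=(\#(Y/W))^{1/n},\qquad\text{where }n:=\dim V/W. \]
Comparing with the zero subspace and using \eqref{eq:doubling},
\begin{equation}\label{eq:rho} 1\le\rho\le(\#Y)^{1/\dim V}\ll(\#\lambda(\Gamma(1)))^{1/\dim V}. \end{equation}
Replacing $W$ by the span of $(Y-Y)\cap W$ leaves $\#(Y/W)$ unchanged and does not decrease $n$. So we may assume that $W$ is spanned by elements of $Y-Y$. By Cramer's rule, the linear forms vanishing on $W$ then have a basis whose coefficients lie in $\Oo_M$ and have conjugates of size $O(H^h)$. Choose $n$ of these forms that are independent on $V$. They define a map $\mu$ identifying $V/W$ with $\C^n$. Put $\Sigma=\mu(Y)\subset\Oo_M^n$, so that $\#\Sigma=\rho^n$.

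\emph{A nonzero determinant.} Let $D\ge0$ be the largest integer less than $\rho$. The number of monomials of degree at most $D$ in $n$ variables is
\[ R=\binom{D+n}{n}\ge\frac{\rho^n}{h!}. \]
By the minimality of $\rho$, every proper subspace $W'$ of $\C^n$ has $\#(\Sigma/W')\ge\rho^{\,n-\dim W'}>D^{\,n-\dim W'}$. So by Lemma \ref{lem:zero}, no nonzero polynomial of degree at most $D$ vanishes on $\Sigma[n]$. We can therefore choose $R$ points of $\Sigma[n]$ at which the matrix of values of the $R$ monomials has determinant $\Delta\ne0$.

The entries lie in $\Oo_M$, and their conjugates have size at most $H^{O(D)}$. Since $R!\le(D+1)^{nR}\le2^{nDR}$, we obtain
\begin{equation}\label{eq:size} \log|\Nm_{M/\Q}(\Delta)|\ll RD\log H. \end{equation}

\emph{Divisibility.} Suppose that $v_p\notin W$. Then $u=\mu(v_p)$ is nonzero, and $u\equiv0\pmod{\QQ_p}$. For each $z\in\Sigma[n]$, the points $z+ju$ with $0\le j<C$ are distinct, are congruent modulo $\QQ_p$, and belong to $\mu\lambda(\Gamma((n+1)C))$. By \eqref{eq:doubling}, that set has at most $(2h+3)^b\rho^n$ elements. So the number of residue classes modulo $\QQ_p$ that meet $\Sigma[n]$ is at most
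\[ \frac{(2h+3)^b\rho^n}{C}=\frac{\rho^n}{2\cdot h!}\le\frac R2. \]
Sort the $R$ chosen points by residue class, and within each class subtract the row of one point from the rows of the others. At least $R/2$ rows become divisible by $\QQ_p$. Hence $p^{\lceil R/2\rceil}$ divides $\Nm_{M/\Q}(\Delta)$.

Comparison with \eqref{eq:size} shows that the left side of \eqref{eq:step} is $O(D\log H)$. Since $D<\rho$, \eqref{eq:step} follows from \eqref{eq:rho}.
\end{proof}

\section{The upper bound in Theorem \ref{thm:BT}}\label{sec:upper}

Throughout this section, $A$ has CM and is not geometrically isogenous to a power of an elliptic curve.

\subsection{Preliminaries}
The second of these hypotheses enters only through the following lemma.

\begin{lem}\label{lem:line}
If $\xi\in K$ and all coordinates of $\Phi(\xi)$ are equal, then $\xi\in\Q$.
\end{lem}

\begin{proof}
Let $z$ be the common value, so that every $\iota$ sends $\xi$ to $z$ or $\bar z$. If $z$ is real, then $z$ has no other conjugate and $\xi=z\in\Q$. Otherwise $\Q(z)$ is imaginary quadratic, and $\xi$ acts on the tangent space of $A_\C$ as the scalar $z$. The rational span of the period lattice is then a $\Q(z)$-vector space of dimension $g$, and a basis for it is a $\C$-basis of the tangent space. So $A_\C$ is isogenous to $(\C/\Oo_{\Q(z)})^g$, contrary to hypothesis.
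\end{proof}

For an elliptic curve, the Weil bound leaves room for $d_p$ to be as large as $\sqrt p$. Here the range is much shorter, apart from one family of exceptions.

\begin{lem}\label{lem:large}
Let $\pp\nmid f$ have norm $q=p$ or $q=p^2$, and suppose that $d_\pp>2q^{1/4}$. Then $q=p^2$, and the Frobenius endomorphism at $\pp$ is $p$ or $-p$.
\end{lem}

\begin{proof}
Put $d=d_\pp\ge3$, and let $\pi=\psi(\PP)$ for a prime $\PP$ of $F$ above $\pp$. By \eqref{eq:div}, $\pi=1+d\alpha$ with $\alpha\in\Oo_K$. Expanding $(\pi-1)(\bar\pi-1)$ gives
\[ \pi+\bar\pi=q+1-d^2\alpha\bar\alpha. \]
So for any $\iota$ and $\iota'$, every conjugate of the algebraic integer $\iota(\alpha\bar\alpha)-\iota'(\alpha\bar\alpha)$ has absolute value at most $4\sqrt q/d^2<1$. These differences therefore vanish, and $a:=\pi+\bar\pi$ lies in $\Z$.

If $\pi\in\Q$, then $\pi^2=q$ and we are done. Otherwise, Lemma \ref{lem:line} shows that $Z^2-aZ+q$ has two distinct roots, both of which occur among the coordinates of $\Phi(\pi)$. By (c) they lie in a common prime above $p$, so $p\mid a$. Since $|a|<2\sqrt q$ and $p\ge5$, it follows that $a^2-4q$ is one of $-4p$, $-4p^2$ and $-3p^2$. But $a^2-4q=d^2(\alpha-\bar\alpha)^2$ is divisible by $d^2$, and $p\nmid d$. This contradicts $d\ge3$.
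\end{proof}

\subsection{The proof proper}
The theorem is trivial for bounded $d$. By Lemma \ref{lem:large}, we may therefore assume that $3\le d\le2x^{1/4}$. Let $\mathcal P$ be the set of $p>x^{1/4}$, not dividing $f$, that lie below a prime counted by $\pi_A(x;d)$. Since $x^{1/4}\ll x/d^{5/2}$, it is enough to prove that
\begin{equation}\label{eq:goal} \sum_{p\in\mathcal P}\log p\ll\frac{x\log x}{d^{5/2}}. \end{equation}

For each $p\in\mathcal P$, choose a prime $\PP$ of $F$ of norm $p$ for which $\pi_p:=\psi(\PP)$ has the form $1+d\alpha_p$, with $\alpha_p\in\Oo_K$. Then $|\alpha_p|\le X$, where $X:=2\sqrt x/d$. Note that $X\ge1$ and $X/d\ge\frac12$. From
\[ p=1+d(\alpha_p+\bar\alpha_p)+d^2\alpha_p\bar\alpha_p \]
we see that $d\mid p-1$, and that $\alpha_p$ belongs to the lattice
\[ \Lambda=\{\alpha\in\Oo_K:\alpha+\bar\alpha\in\Z+d\Oo_K\}. \]
This second congruence is the source of the saving over $x/d^2$.

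We apply Proposition \ref{prop:sieve} with
\[ \Gamma=\Z\times\Lambda,\qquad\|(k,\alpha)\|=\max\{|k|,|\alpha|/X\},\qquad\lambda(k,\alpha)=\Phi(k+d\alpha), \]
with $H=3\sqrt x$, and with $v_p=\lambda(1,\alpha_p)=\Phi(\pi_p)$. The hypothesis on $v_p$ holds by (c).

Let $V$ be spanned by some of the $v_p$, and put $w=\dim V$. Define
\[ U=\{\alpha\in K:\Phi(\alpha)\in V\},\qquad S=\{\alpha\in\Lambda\cap U:|\alpha|\le2X\}. \]
If $(k,\alpha)$ and $(k,\alpha')$ lie in $\Gamma(1)$ and both map into $V$, then $\alpha-\alpha'\in S$. Thus $\#(\lambda(\Gamma(1))\cap V)\le3\,\#S$, and \eqref{eq:goal} will follow from
\begin{equation}\label{eq:S} (\#S)^{1/w}\ll x/d^{5/2}. \end{equation}

We use the following standard fact. An affine subspace of dimension $e$ contains $O(T^e)$ points of a fixed lattice in a ball of radius $T\gg1$, uniformly in the subspace. Indeed, some $e$ of the lattice coordinates determine a point of the subspace.

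Suppose first that $w=1$, say $V=\C v_p$. The element $\pi_p$ is invertible in $K$, so Lemma \ref{lem:line} gives $U=\Q\pi_p$. Hence $\#S\ll X\ll x/d^3$.

Now suppose that $w\ge2$. The rational dimension $u$ of $U$ is at most the real dimension of $V$, so $u\le2w$. Let $K^-=\{\alpha\in K:\bar\alpha=-\alpha\}$. The map $\Phi$ takes $\Q$-independent elements of $K^-$ to $\R$-independent vectors in $(i\R)^h$, and such vectors are also $\C$-independent. So $\dim(U\cap K^-)\le w$.

Consider the linear map
\[ U\to K/\Q,\qquad\alpha\mapsto\alpha+\bar\alpha. \]
Its kernel is $U\cap(\Q+K^-)$, which has dimension $u_0\le w+1$. By the definition of $\Lambda$, it maps $S$ into $d$ times the image of $\Oo_K$. So the image of $S$ has $O((X/d)^{u-u_0})$ elements, and each fiber contains $O(X^{u_0})$ elements of $S$. Therefore
\[ \#S\ll d^{u_0}(X/d)^u\ll d^{w+1}(X/d)^{2w}\ll\left(\frac{x}{d^{3-1/w}}\right)^w. \]
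As $w\ge2$, this gives \eqref{eq:S} and completes the proof of Theorem \ref{thm:BT}. \qed

\section{The asymptotic formula in Theorem \ref{thm:main}}\label{sec:main}

Since $fd\Oo_K\subset d\,\End(A_F)$, the action on $A[d]$ of the Frobenius at $\PP\nmid fd$ depends only on $\psi(\PP)$ modulo $fd\Oo_K$. If $A$ is geometrically isogenous to a power of an elliptic curve, then $h=1$, and so $n_d\ll d^2$ and $c_A=\infty$. For each fixed $y$, the Chebotarev density theorem gives
\[ \liminf_{x\to\infty}\frac1{\Li(x)}\sum_{\Nm(\pp)\le x}d_\pp\ge\sum_{d\le y}\frac{\phi(d)}{n_d}. \]
This proves the last assertion of the theorem. For the rest of the section, $A$ is as in \S\ref{sec:upper}.

\subsection{Primes of degree one}
By (b), the class of $\psi(\PP)$ modulo $fd\Oo_K$ depends only on the narrow ray class of $\PP$ modulo $fd$. So the primes of $F$ that split completely in $F(A[d])$ make up a union of such classes, apart from the divisors of $fd$. There are $O(d^{[F:\Q]})$ classes in all.

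The Siegel--Walfisz theorem for number fields \cite{Gol70} states that, for fixed $C$ and $d\le(\log x)^C$, each class contains its share $\Li(x)/\#\{\text{classes}\}$ of the primes of norm at most $x$, up to an error $O(x\exp(-c\sqrt{\log x}))$ with $c>0$. For $d\ge3$ we have $F(A[d])=L(A[d])$, and each prime counted by $\pi_A(x;d)$ lies below $[F:L]$ primes of $F$. Primes of degree greater than one number $O(\sqrt x)$. Hence, after decreasing $c$,
\begin{equation}\label{eq:SW} \pi_A(x;d)=\frac{\Li(x)}{n_d}+O\big(x\exp(-c\sqrt{\log x})\big)\qquad(d\le(\log x)^C). \end{equation}
For $d\le2$, this is the Chebotarev density theorem for a fixed extension.

Take $C=1/\varepsilon$ and $x=\exp(d^\varepsilon)$ in \eqref{eq:SW}, and compare with Theorem \ref{thm:BT}. We find that $n_d\gg d^{5/2-\varepsilon}$. In particular, $c_A<\infty$.

Fix $k$ with $0<k<3/2$, and let $J_k(d)=d^k\prod_{\ell\mid d}(1-\ell^{-k})$. Then $0\le J_k(d)\le d^k$ and $m^k=\sum_{d\mid m}J_k(d)$. So the sum of $d_\pp^k$ over primes of degree one and norm at most $x$ equals $\sum_dJ_k(d)\pi_A(x;d)$. We use \eqref{eq:SW} for $d\le(\log x)^C$. By Theorem \ref{thm:BT}, the larger $d$ contribute $O(x(\log x)^{-C(3/2-k)})$. Choosing $C$ large and completing the series in the main term, we obtain
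\begin{equation}\label{eq:moments} \sum_{\substack{\Nm(\pp)\le x\\ \deg(\pp)=1}}d_\pp^k=\Li(x)\sum_{d\ge1}\frac{J_k(d)}{n_d}+O\left(\frac x{(\log x)^B}\right). \end{equation}
For $k=1$ the series is $c_A$.

\subsection{Primes of higher degree}
There are $O(x^{1/3})$ primes of degree at least $3$ and norm at most $x$. They contribute $O(x^{5/6})$ to $\sum d_\pp$.

Call a prime $\pp\nmid f$ of norm $p^2$ \emph{scalar} if its Frobenius endomorphism is $\pm p$. In that case $A(\F_\pp)$ is the full $(p\mp1)$-torsion, so $d_\pp=p\mp1$. By Lemma \ref{lem:large}, the other primes of degree two contribute $O(x^{3/4})$. It remains to estimate $\sum_{p\le\sqrt x}p\,s(p)$, where $s(p)$ is the number of scalar primes above $p$.

\begin{lem}\label{lem:scalar}
For $p\nmid f$, the number $s(p)$ depends only on the Frobenius class of $p$ in $\Gal(M/\Q)$.
\end{lem}

\begin{proof}
Let $\QQ$ be a prime of $M$ above $p$, with Frobenius $\sigma$. Let $\pp$ and $\PP$ be the primes of $L$ and $F$ below $\QQ$. We claim that $\pp$ is scalar if and only if
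\begin{enumerate}
\item[(i)] $\pp$ and $\PP$ both have degree two,
\item[(ii)] for every $\iota$, exactly one of $\iota$ and $\sigma\iota$ lies in $\Phi$, and
\item[(iii)] $\sigma^2$ acts on $A[3]$ as $1$ or $-1$.
\end{enumerate}

If $\pp$ is scalar, then $d_\pp\ge4$, so $\pp$ splits completely in $F$ and (i) holds. Now $\psi(\PP)=\pm p$, which gives (iii) and, by (c), also (ii).

Conversely, assume (i)--(iii). By (a) and (c), every conjugate of $\psi(\PP)/p$ is an algebraic integer of absolute value $1$. So this element has finite order in $K^\times$. It acts on the $3$-adic Tate module by an automorphism congruent to $\pm1$ modulo $3$, and therefore equals $\pm1$ by Minkowski's lemma. This proves the claim.

Conditions (i)--(iii) depend only on $\sigma$, and so does the number of primes of $M$ above $\pp$. Summing over the primes $\QQ$ above $p$ gives the lemma.
\end{proof}

Let $s_A$ be the average of this class function over $\Gal(M/\Q)$. It is rational and nonnegative, and it is zero if $L=\Q$. The Chebotarev density theorem for the fixed field $M$ gives
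\[ \sum_{p\le y}s(p)=s_A\Li(y)+O\big(y\exp(-c\sqrt{\log y})\big). \]
Now $\int_2^{\sqrt x}y\,dy/\log y=\Li(x)+O(1)$. By partial summation, the scalar primes contribute $s_A\Li(x)+O(x/(\log x)^B)$ to $\sum d_\pp$. Together with \eqref{eq:moments}, this proves Theorem \ref{thm:main}. \qed

\begin{remark}
Let $A$ be the Jacobian of $y^2=x^5+1$ over $L=\Q(\zeta_5)$. The primes of degree two come in pairs above the primes $p\equiv-1\pmod5$. For such $p$, the reduced curve is a quotient of the Hermitian curve $y^{p+1}=x^{p+1}+1$, whose Frobenius over $\F_{p^2}$ is $-p$. So all of these primes are scalar, and $s_A=1/2$.
\end{remark}

\section{The asymptotic formula in Theorem \ref{thm:GRH}}\label{sec:GRH}

\subsection{Preliminaries}
Now let $A$ be arbitrary, with $F$, $K$, $M$ and $f$ as at the start of \S\ref{sec:CM}. Let $m_\iota$ be the multiplicity of $\iota$ in the tangent space of $A_\C$. The determinant over $K$ maps the Mumford--Tate group onto a torus isogenous to its connected center, and the conjugates of the cocharacter $(m_\iota)_\iota$ generate this torus. Thus $r=r(A)$ is the rank of the matrix $(m_{\tau\iota})_{\tau,\iota}$, where $\tau$ runs over $\Gal(M/\Q)$.

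For $\PP\nmid f$, the determinant over $K\otimes\Q_\ell$ of Frobenius on the rational Tate module is an element $\delta(\PP)$ of $K^\times$, independent of $\ell\ne p$. The map $\delta$ is an algebraic Hecke character. After enlarging $f$,
\begin{equation}\label{eq:hecke} \iota(\delta((a)))=\prod_{\tau}\tau(a)^{m_{\tau^{-1}\iota}}\qquad(a\equiv1\ \mathrm{mod}^*\,f), \end{equation}
where $\tau$ runs over $\Gal(M/\Q)/\Gal(M/F)$. (See \cite[Chapter II]{Rib76} and \cite[Chapter III]{Ser68}, or \cite{Fit24}.) We need two consequences.

First, suppose that $\PP$ has degree one and lies below the prime $\QQ$ of $M$. Applying \eqref{eq:hecke} to a generator of a power of $\PP$, we find that $\iota(\delta(\PP))$ has order $m_{\tau\iota}$ at $\tau^{-1}\QQ$. So \emph{the numbers $\iota(\delta(\PP))$ generate a subgroup of $M^\times$ of rank at least $r$}. Each of them is a product of Frobenius eigenvalues.

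Second, the action of Frobenius on $A[d]$ determines $\delta(\PP)$ modulo $d\Oo_K$. The right side of \eqref{eq:hecke} defines a homomorphism of tori whose image has dimension $r$. By Ribet \cite[\S2]{Rib80}, a surjection onto a torus of dimension $r$ takes $\gg\ell^{jr}$ values modulo $\ell^j$, uniformly in $\ell$ and $j$. Since every ray class contains primes, it follows that
\begin{equation}\label{eq:nd} n_d\gg d^{\,r-\varepsilon}. \end{equation}

\begin{lem}\label{lem:top}
Suppose that $r(A)\ge3$. Let $d\ge3$, and put $T=4\sqrt x/d^2$. If $T<1$, no prime $\pp\nmid f$ is counted by $\pi_A(x;d)$. If $T\ge1$, the number of such primes is $O(T^\kappa x^{1/2+\varepsilon}/d)$, where $\kappa$ depends only on $g$.
\end{lem}

\begin{proof}
Let $\pp$ be such a prime, of norm $p$, with Frobenius eigenvalues $z_1,\dots,z_{2g}$. Put $a_i=z_i+\bar z_i$ and $\nu_i=|z_i-1|^2/d^2$, so that $a_i=p+1-d^2\nu_i$. By \eqref{eq:div}, the $\nu_i$ are algebraic integers and $d\mid p-1$. The $\nu_i$ are permuted by Galois conjugation, and they lie in an interval of length $T$.

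Subtract the integer $\lfloor\min_i\nu_i\rfloor$ from each $\nu_i$, and call the results $\mu_i$. Then $0\le\mu_i\le T+1$, and
\begin{equation}\label{eq:traces} a_i=2+dt-d^2\mu_i\qquad(1\le i\le2g) \end{equation}
for a single integer $t$.

Let $M'=M(\mu_1,\dots,\mu_{2g})$. Each $z_i$ either lies in $M'$ or is quadratic over $M'$ with conjugate $\bar z_i$. In the second case, its norm from $M'(z_1,\dots,z_{2g})$ to $M'$ is a power of $p$. Take this norm of each $\iota(\delta(\PP))$, where $\PP$ lies above $\pp$. We find that a positive power of $\iota(\delta(\PP))$ lies in the group generated by $p$ and those $z_i$ that belong to $M'$. That group therefore has rank at least $3$. So there are $z_i,z_j\in M'$ with $z_j\notin\{\pm z_i,\pm\bar z_i\}$, which means that $a_i^2\ne a_j^2$.

In particular, $\nu_i-\nu_j$ is a nonzero algebraic integer whose conjugates all have absolute value at most $T$. Hence $T\ge1$. There are now $O(T^\kappa)$ possibilities for the polynomial $\prod(Z-\mu_i)\in\Z[Z]$, and $O(\sqrt x/d)$ possibilities for $t$.

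Fix $\mu_1,\dots,\mu_{2g}$, $t$, $i$ and $j$. This determines $M'$ and, by \eqref{eq:traces}, also $a_i$ and $a_j$. Put $\beta_i=z_i-\bar z_i$ and $\beta_j=z_j-\bar z_j$. Since $\beta_i^2=a_i^2-4p$, and similarly for $j$,
\[ (\beta_i-\beta_j)(\beta_i+\beta_j)=a_i^2-a_j^2\ne0. \]
This is a factorization in $\Oo_{M'}$, into factors whose conjugates are $O(\sqrt x)$, and it determines $p$.

As $M'$ has bounded degree, the right side has $O(x^{\varepsilon/2})$ ideal divisors. Each has $(\log x)^{O(1)}$ generators of the permitted size, because in bounded degree the logarithmic lattice of units has minimum $\gg1$ and the roots of unity are bounded in number. So there are $O(x^\varepsilon)$ possibilities for $p$.
\end{proof}

\subsection{The proof proper}
Under GRH, the effective Chebotarev density theorem and the usual discriminant bound \cite[Th\'eor\`eme 4 and Proposition 6]{Ser81} give
\[ \pi_A(x;d)=\frac{\Li(x)}{n_d}+O(\sqrt x\log(dx)). \]
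Let $y=x^{1/4-\eta}$, with $\eta>0$ small. By \eqref{eq:nd}, the series $c_A$ converges, and its tail beyond $y$ is $O(y^{-1+\varepsilon})$. Hence
\[ \sum_{d\le y}\phi(d)\pi_A(x;d)=c_A\Li(x)+O(xy^{-1+\varepsilon}+x^{1-2\eta}\log x). \]
By Lemma \ref{lem:top}, the terms with $d>y$ contribute
\[ \ll1+\sum_{y<d\le2x^{1/4}}x^{1/2+2\kappa\eta+\varepsilon}\ll x^{3/4+2\kappa\eta+\varepsilon}. \]
All of these errors are $O(x^{1-\eta})$ if $\eta$ and $\varepsilon$ are small enough. This proves Theorem \ref{thm:GRH}. \qed

\begin{remark}
For a CM elliptic curve, $\alpha+\bar\alpha$ is always an integer. The lattice $\Lambda$ of \S\ref{sec:upper} is then all of $\Oo_K$, and the sieve gives only the exponent $2$. That exponent cannot be raised, since $n_d\ll d^2$. In that case every dyadic range of $d$ up to $\sqrt x$ is expected to contribute equally to $\sum_{p\le x}d_p$. The largest ranges involve prime values of $\Nm(1+d\alpha)$ with $\alpha$ very small, and an upper bound method such as ours does not detect these.
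\end{remark}

\end{document}
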